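\documentclass[10pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\sS}{\mathcal S}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\eps}{\epsilon}
\newcommand{\Mc}{M_{\mathrm c}}
\newcommand{\Md}{M_{\mathrm d}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{The Measurement Complexity of Periodic Embeddings of Signal Geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Random Fourier features and universal quantized embeddings both encode a signal
by a dithered random projection followed by a periodic function. Distances
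between signals can then be estimated from their codes. Boufounos, Rane and
Mansour proved that order $\eps^{-2}\log Q$ measurements give additive accuracy
$\eps$ on $Q$ points. Later work gave sufficient conditions for infinite sets
and, for sinusoids, conditions for multiplicative accuracy.

In this paper we determine the number of Gaussian measurements that is necessary
and sufficient. The result holds for every bounded signal set, every piecewise
smooth periodic function, and every combination of small multiplicative and
additive ambiguities. The upper and lower bounds agree up to a constant that
depends only on the periodic function. For continuous functions we obtain a
nonlinear form of Gordon's theorem, together with its converse. For functions
with jumps, such as quantizers, the answer is the sum of three geometric
quantities.
\end{abstract}

\maketitle

\section{Introduction}
An inference algorithm often needs the distances between signals and nothing
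else about them. Boufounos, Rane and Mansour~\cite{BRM} studied a general code
for this purpose,
\[
 f(x)=h(Ax+w),
\]
in which $A$ is a random matrix with $M$ rows, $w$ is a random dither and $h$ is
periodic. Their main theorem~\cite[Thm.~4.1]{BRM} states that, on a set of $Q$
points, $\frac1M|f(x)-f(y)|^2$ is within $\eps$ of an explicit function
$g(|x-y|)$ once $M$ is of order $\eps^{-2}\log Q$.

We replace this sufficient condition by one that is also necessary. It applies
to each individual signal set, finite or not, and it covers multiplicative as
well as additive error.

\subsection{Motivation}
The number $M$ sets the cost of storing and transmitting the code. A designer
therefore wants to know which features of the signal set force $M$ to be large.
Cardinality and covering numbers give upper bounds, but they do not answer this
question.

The type of error also matters. Near-neighbor search depends on short distances,
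about which an additive guarantee says little. The experiments
in~\cite[Sec.~6.1]{BRM} suggest that the error is in fact multiplicative,
although its authors doubt that the additive term can be removed for general
maps on infinite sets~\cite[Sec.~3.2]{BRM}. Our results explain both
observations.

\subsection{Contributions}
For Gaussian $A$ and piecewise smooth $h$ we prove the following.
\begin{itemize}
\item For continuous $h$, we find the required number of measurements for every
 set, with multiplicative ambiguity $\delta$ and additive ambiguity $\eps$
 (Thm.~\ref{thm:c}). For $\eps=0$ it is $\delta^{-2}$ times the sum of two
 terms: the squared Gaussian width of the directions of the short chords, and
 the entropy of the set at the scale of the period.
\item We solve the same problem when $h$ has a jump, as in binary and multibit
 universal embeddings (Thm.~\ref{thm:d} and Cor.~\ref{cor:zero}).
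\item We evaluate the formulas on standard signal models. For compressible
 signals, the general bound of~\cite{SJ} is $\eps^{-4}\log N$. The true order
 is $\eps^{-2}\log N$ for continuous maps and $\eps^{-3}\log N$ for maps with
 jumps.
\end{itemize}

\subsection{Related Work}
Sinusoidal $h$ gives random Fourier features~\cite{RR}, and the square wave
gives universal quantization~\cite{B}. Sriperumbudur and Szab\'o~\cite{SS}
obtained uniform additive rates for the former in terms of dimension and
diameter. For general $h$, Schellekens and Jacques~\cite{SJ} found an error in
the proof of the extension to infinite sets in~\cite[Thm.~3.2]{BRM}. They proved
instead that $\eps^{-2}$ times the entropy of the set at a radius of order
$\eps$ is sufficient. To our knowledge this is the best available bound for
general periodic maps. It also applies to many non-Gaussian matrices.

Multiplicative guarantees for sine--cosine features were given by Chen and
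Phillips~\cite{CP} for finite sets and balls, and by Cheng et al.~\cite{CJWW}
for finite sets and further kernels. The closest result to Thm.~\ref{thm:c} is
due to Dutta and Dutta~\cite{DD1,DD2}. They assume that the chord directions and
the long chords have $r$-entropy $O(\log V+n\log(e/r))$, as on an $n$-manifold
of normalized volume $V$. They show that $O(\delta^{-2}(n+\log V))$
sine--cosine features suffice, and that $\Omega(\delta^{-2}n)$ are needed on
manifolds. They also treat Gaussian scale mixtures, which we do not. Our upper
bound, like theirs, chains jointly over the direction and the scale of a chord.
For general $h$ its position must be tracked as well. The linear model for
Thm.~\ref{thm:c} is Gordon's theorem~\cite{G}.

For non-periodic quantizers, mixed additive and multiplicative guarantees appear
in~\cite{J}. Bounds that combine a net with a local Gaussian width appear
in~\cite{OR,DMS}. Dirksen, Mendelson and Stollenwerk~\cite{DMS} showed that a
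cubic dependence on the accuracy can be necessary for hyperplane tessellations;
see also~\cite{DS}. From them we take the idea of forcing errors on the
measurements nearest to a threshold. Our lower bounds also rely on the
decomposition theorem for empirical processes of Bednorz and
Martynek~\cite{BM}, in the form given by Talagrand~\cite{T}.

\subsection{Notation}
The Euclidean norm is $|\cdot|$, and $\rad V=\sup_{v\in V}|v|$. The signal set
$\sS\subset\R^N$ is bounded and has at least two points. We write
$\sS(x,t)=\{y\in\sS:|y-x|\le t\}$. A \emph{chord} is a nonzero element of
$\sS-\sS$. For a pair $x,y$ we put $d=|x-y|$ and $\bar d=\min(d,1)$. Positive
constants $c,C$, and those implicit in $\asymp$, depend only on $h$ and may
change between occurrences. An event has probability at least $p$ if it contains
a measurable event with that property.

\subsection{Outline}
Section~\ref{sec:bg} defines the embeddings and the geometric quantities that we
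use. Section~\ref{sec:main} states the results, Sec.~\ref{sec:ex} applies them,
and Sec.~\ref{sec:disc} discusses their limits. The proofs are in the
appendices.

\section{Definitions and Background}\label{sec:bg}
\subsection{Piecewise Smooth Maps}
\begin{definition}
A nonconstant, right-continuous function $h:\R\to\R^q$ of period $1$ is
\emph{piecewise smooth} if it has a Lipschitz derivative on each component of
$\R\setminus J$. Here $J$ is a nonempty $1$-periodic set with finitely many
points per period.
\end{definition}
Such a function is either continuous or has a jump. Sinusoids, the sine--cosine
pair and the triangle wave are of the first kind. The sawtooth and all universal
quantizers are of the second.

\subsection{Randomized Periodic Embeddings}
The rows $a_1,\dots,a_M$ of $A$ are standard Gaussian vectors and the dithers
$w_i$ are uniform on $[0,1)$, all independent. A different variance amounts to
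rescaling $\sS$. Put
\[
 \widehat g(x,y)=\frac1M\sum_{i=1}^M
 \big|h(\ip{a_i}x+w_i)-h(\ip{a_i}y+w_i)\big|^2 .
\]
Let $H_k$ be the Fourier coefficients of $h$ and $c_k=4|H_k|^2$. Parseval's
identity gives
\begin{equation}\label{eq:chi}
 \chi(l):=\int_0^1|h(w+l)-h(w)|^2dw=\sum_{k\ge1}c_k(1-\cos2\pi kl).
\end{equation}
With $\nu$ a standard normal variable, the distance map of~\cite{BRM} is
\[
 g(d)=\E\,\widehat g(x,y)=\E\chi(d\nu)=\sum_{k\ge1}c_k\big(1-e^{-2\pi^2k^2d^2}\big).
\]
It is increasing, bounded and Lipschitz. If $h$ is continuous, then
$\sum k^2c_k<\infty$. In that case $\chi''$ is bounded and continuous,
$\chi''(0)>0$, and $g(d)\asymp\bar d^{\,2}$. If $h$ has a jump, then
$\chi(l)\asymp|l|$ near $0$, and $g(d)\asymp\bar d$.

We use the notion of embedding from~\cite[Def.~2.1]{BRM}. In each case we
measure code distances so that they are comparable to short signal distances.
\begin{definition}
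The embedding \emph{succeeds} on $\sS$ with ambiguities $(\delta,\eps)$ if, for
all $x,y\in\sS$,
\begin{align}
 \big|\sqrt{\widehat g(x,y)}-\sqrt{g(d)}\big|&\le\delta\sqrt{g(d)}+\eps
 &&\text{when $h$ is continuous},\label{eq:sc}\\
 |\widehat g(x,y)-g(d)|&\le\delta g(d)+\eps
 &&\text{when $h$ has a jump}.\label{eq:sd}
\end{align}
\end{definition}
For a binary map, \eqref{eq:sd} concerns the normalized Hamming distance. Both
right-hand sides are comparable to $\tau(\bar d)$, where
\[
 \tau(t)=\delta t+\eps .
\]
Since $h$ is bounded, either condition implies
$|\widehat g-g|\le C(\delta+\eps)$. This is the form of the guarantee
in~\cite[Thm.~4.1]{BRM}.

\subsection{Entropy and Gaussian Width}
A set is \emph{$r$-separated} if its pairwise distances exceed $r$. The entropy
$E_r(T)$ is the logarithm of the largest size of an $r$-separated subset of $T$,
with $E_r(\emptyset)=0$.

Suppose that the metric space $(T,\rho)$ is isometric to a subset of a Hilbert
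space. Its \emph{Gaussian width} is $\gamma(T,\rho)=\E\sup_{x\in T}G_x$, where
$G$ is a centered separable Gaussian process with $\E(G_x-G_y)^2=\rho(x,y)^2$.
For the Euclidean metric we write $\gamma(T)=\E\sup_{x\in T}\ip ax$. By
Schoenberg's theorem we may also use
\[
 \rho_\eps(x,y)=\big(\sqrt{d^2+\eps^2}-\eps\big)^{1/2}
 \asymp\min\big(\sqrt d,\ d/\sqrt\eps\big),\qquad \rho_0(x,y)=\sqrt d .
\]

\section{Embedding Guarantees and Their Converses}\label{sec:main}
\subsection{Embedding Using Continuous Maps}
Short chords are measured relative to the error allowed on them. The large-scale
structure of the set enters only through its entropy.

\begin{theorem}\label{thm:c}
Consider a continuous piecewise smooth $h$, a set $\sS$, and
$0\le\delta,\eps\le c$, not both zero. Let
\[
 W=\gamma\Big(\Big\{\frac{z}{\delta|z|+\eps}:z\in\sS-\sS,\ 0<|z|\le1\Big\}\Big),
 \qquad \Mc=W^2+\frac{E_1(\sS)}{(\delta+\eps)^2}.
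\]
\begin{itemize}
\item[(a)] If $M\ge C\Mc$, the embedding succeeds with probability at least
 $1-C\exp\big(-cM/\min\{\Mc,(\delta+\eps)^{-2}\}\big)$.
\item[(b)] If $M\le c\Mc$, it fails with probability at least $c$.
\end{itemize}
\end{theorem}
The proof is in Apps.~\ref{app:ca} and~\ref{app:cb}. In particular, a purely
multiplicative embedding requires exactly the order
\begin{equation}\label{eq:gordon}
 \delta^{-2}\Big(\gamma\big(\{z/|z|:z\in\sS-\sS,\ 0<|z|\le1\}\big)^2+E_1(\sS)\Big).
\end{equation}

Lipschitz continuity of $h$ would not be enough. Let $F\subset[0,1]$ be closed
and nowhere dense, with Lebesgue measure $\lambda(F)>0$. Define
$h(t)=\operatorname{dist}(\lambda(F\cap[0,t])/\lambda(F),\mathbb Z)$ on $[0,1]$
and extend it periodically. This function is Lipschitz and nonconstant, but it
is locally constant on a dense open set. For any $A$ and $w$, every segment
therefore contains a subsegment on which $f$ is constant. So no value of $M$
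gives $\eps=0$ and $\delta<1$ on a segment.

\subsection{Embedding Using Discontinuous Maps}
Let $\eps>0$. The additive ambiguity dominates up to the distance
$d_0=\eps/(\delta+\eps)$. The first quantity measures the set below that
distance:
\[
 M_1=\eps^{-2}\sup_{x\in\sS}\gamma\big(\sS(x,d_0),\rho_\eps\big)^2 .
\]
The second counts the places where a given distance occurs. Let $\sS_t$ be the
set of $x\in\sS$ that have a partner $y\in\sS$ with $t/2<\bar d\le t$, and put
\[
 M_2=\sup_{\eps\le t\le1}\frac{t\,E_{t/2}(\sS_t)}{(\delta t+\eps)^2}.
\]
The third accounts for clusters smaller than $\eps$, whose codes must nearly
coincide. The effective radius of the cluster at $x$, as seen by $k$
measurements, is
\[
 \Lambda_k(x)=\rad(\sS(x,\eps)-x)+\gamma(\sS(x,\eps))/\sqrt k .
\]
We put $M_3=k_*/\eps$, where $k_*$ is the least positive integer $k$ such that
\[
 E_\eps\big(\{x\in\sS:\Lambda_k(x)>e^{-j}\eps\}\big)\le jk
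 \qquad\text{for all integers }j\ge1 .
\]
Note that $1/\eps\le M_3\le(1+E_\eps(\sS))/\eps$.

\begin{theorem}\label{thm:d}
Consider a piecewise smooth $h$ with a jump, a set $\sS$, $0\le\delta\le c$ and
$0<\eps\le c$. Let $\Md=M_1+M_2+M_3$.
\begin{itemize}
\item[(a)] If $M\ge C\Md$, the embedding succeeds with probability at least
 $1-C\exp\big(-cM/\min\{\Md,\eps^{-1}(\delta+\eps)^{-1}\}\big)$.
\item[(b)] If $1/\eps\le M\le c\Md$, it fails with probability at least $c$.
\end{itemize}
\end{theorem}
The proof is in Apps.~\ref{app:da} and~\ref{app:db}. The condition
$M\ge1/\eps$ says that $\eps$ is no finer than the resolution $1/M$ of the
Hamming distance. The endpoint $\eps=0$ is deduced in App.~\ref{app:zero}.

\begin{corollary}\label{cor:zero}
Consider $h$ and $\sS$ as in Thm.~\ref{thm:d}, with $\eps=0$ and
$0<\delta\le c$. Let $M_*=\delta^{-2}\sup_{0<t\le1}E_{t/2}(\sS_t)/t$. If
$M\ge CM_*$, the embedding succeeds with probability at least
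$1-Ce^{-cM/M_*}$. If $M\le cM_*$, it fails with probability at least $c$.
\end{corollary}

\section{Embedding Examples}\label{sec:ex}
\subsection{Point Clouds and Manifolds}
For $Q$ points, $\Mc\le C(\delta+\eps)^{-2}\log Q$ and
$\Md\le C\eps^{-1}(\delta+\eps)^{-1}\log Q$. Setting $\delta=0$
recovers~\cite[Thm.~4.1]{BRM} for our class of embeddings, including its
failure probability, up to constants.

Under the entropy hypothesis of~\cite{DD2}, Dudley's integral bounds
\eqref{eq:gordon} by $C\delta^{-2}(n+\log V)$. Their bound for the Gaussian
kernel thus extends to all continuous piecewise smooth maps. Even for
sine--cosine features, \eqref{eq:gordon} improves on~\cite{DD2} in both
directions.

For a circle of radius $R\ge1$ it shows that order $\delta^{-2}\log(eR)$ is
necessary, rather than order $\delta^{-2}$. Next take orthonormal vectors $e_i$,
$Q\ge3$, and
\[
 \sS=\{0\}\cup\{4^{-i}(e_0+e_i/\sqrt{\log Q}):1\le i\le Q\}.
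\]
The $O(Q^2)$ chord directions lie within $C/\sqrt{\log Q}$ of $\pm e_0$, so
\eqref{eq:gordon} is of order $\delta^{-2}$. However, $Q$ of them are
$c/\sqrt{\log Q}$-separated. The entropy hypothesis therefore forces
$n+\log V\ge c\log Q/\log\log Q$.

\subsection{Sparse Signals}
Let $\sS$ consist of the $s$-sparse vectors of norm at most $R$, where $R\ge1$.
It is standard that $E_r(\sS)\asymp s\log(eNR/(sr))$ for $r\le1$. Chords are
$2s$-sparse, so Dudley's integral gives
$W^2\le C(\delta+\eps)^{-2}s\log(eN/s)$ and
$M_1\le C\eps^{-2}d_0\,s\log(eN/s)$. Also $\sS_t=\sS$, and the supremum in $M_2$
is attained, up to a constant, at $t=d_0$. This term dominates $M_1$ and
$(1+E_\eps(\sS))/\eps$. Hence
\[
 \Mc\asymp\frac{s}{(\delta+\eps)^2}\log\frac{eNR}{s},\qquad
 \Md\asymp\frac{s}{\eps(\delta+\eps)}\log\frac{eNR(\delta+\eps)}{s\eps}.
\]
For $\delta=0$ this removes the term $\eps^{-2}s\log(1/\eps)$ from the bound
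of~\cite{SJ}.

\subsection{Compressible Signals}
Let $\delta=0$. For any set, Sudakov's inequality gives
$\Mc\le C\eps^{-2}\gamma(\sS)^2$ and
$\Md\le C\eps^{-3}\gamma(\sS)^2+\eps^{-1}$. Let $\sS$ be the unit $\ell_1$ ball,
with $N\ge\eps^{-3}$. Then $\gamma(\sS)^2\asymp\log N$, and the entropy at radii
of order $\eps$ is of order $\eps^{-2}\log N$~\cite{Sch}. The terms $W^2$ and
$M_2$ show that both bounds are attained:
\[
 \Mc\asymp\eps^{-2}\log N,\qquad \Md\asymp\eps^{-3}\log N .
\]

\section{Discussion and Conclusions}\label{sec:disc}
Up to constants, the number of measurements depends on a piecewise smooth $h$
only through whether it has a jump. Continuous maps give multiplicative
embeddings of infinite sets. Maps with jumps do not, but allowing a constant
multiplicative ambiguity reduces their cost on sparse signals from $\eps^{-2}$
to nearly $\eps^{-1}$.

Some questions are left open. The finite-set bound of~\cite{BRM} allows any
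bounded $h$ and other row distributions, such as the Cauchy distribution used
for $\ell_1$ distances. Our characterization is for Gaussian rows, and we have
not tracked the dependence of the constants on $h$. The converse in
Thm.~\ref{thm:d} omits the range $0<\eps<1/M$. Finally, our lower bounds concern
this randomized construction, not all possible codes with the same distance map.

\appendix
\section{Probabilistic Tools}\label{app:tools}
For a function $F$ of one measurement $(a,w)$, let $PF$ be its mean and $P_MF$
its average over the $M$ measurements. Put
\[
 \xi_x=\ip ax+w,\qquad D_x=\operatorname{dist}(\xi_x,J),\qquad
 \phi_{x,y}=|h(\xi_x)-h(\xi_y)|^2 ,
\]
so that $\widehat g-g=(P_M-P)\phi_{x,y}$. For fixed $x$, the variable
$\xi_x\bmod1$ is uniform and independent of $a$. Thus $D_x$ is independent of
$a$ and has bounded density. Moreover,
\begin{equation}\label{eq:cross}
 |h(\xi_x+l)-h(\xi_x)|\le C\big(|l|+\mathbf 1\{D_x\le|l|\}\big).
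\end{equation}
By appending zero coordinates we assume $N\ge3$.

We use the following standard facts~\cite{LT,T,V}. The subexponential and
subgaussian norms are $\|\cdot\|_{\psi_1}$ and $\|\cdot\|_{\psi_2}$.
\begin{itemize}
\item[(F1)] \emph{Comparison and Sudakov's inequality.} The width
 $\gamma(T,\rho)$ is monotone in $\rho$. If $T$ has $n$ points at mutual
 distances at least $r$, then $\gamma(T,\rho)\ge cr\sqrt{\log n}$.
\item[(F2)] \emph{Unions.} For subsets $V_1,\dots,V_n$ of a Hilbert space with
 radii $r_i$, Gaussian concentration gives
 \[
 \gamma\Big(\bigcup_iV_i\Big)\le\max_i\gamma(V_i)
 +C\min\Big\{\max_ir_i\sqrt{\log n},\ \sum_ir_i\Big\}.
 \]
 Hence, if $T=\bigcup_{x\in T'}T_x$ with $T_x$ within distance $r$ of $x$, then
 $\gamma(T)\le\gamma(T')+\max_x\gamma(T_x)+Cr\sqrt{\log|T'|}$. For symmetric
 $V$ we also have $\gamma([0,1]V)=\gamma(V)\ge c\rad V$.
\item[(F3)] \emph{Majorizing measures.} For a bounded Euclidean set $\Theta$ and
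 $K\ge1$ there are maps $\pi_n:\Theta\to\Theta$, with at most $e^{CK2^n}$
 values, such that
 $\sum_{n\ge0}\sqrt{K2^n}|\theta-\pi_n\theta|\le C\gamma(\Theta)$ for all
 $\theta$. Also, a process with $\|X_s-X_t\|_{\psi_2}\le\rho(s,t)$ satisfies
 $\E\sup|X_s-X_t|\le C\gamma(T,\rho)$.
\item[(F4)] \emph{Chevet's inequality.} A standard Gaussian matrix $B$ with $k$
 rows satisfies
 $\sup_{v\in V}|Bv|\le C\big(\gamma(V)+\sqrt{k+u}\,\rad V\big)$ with probability
 at least $1-e^{-u}$.
\item[(F5)] \emph{Bernstein's inequality.} With probability at least
 $1-2e^{-u}$,
 \[
 |(P_M-P)F|\le C\big(\|F\|_4\sqrt{u/M}+\|F\|_{\psi_1}u/M\big).
 \]
 The moment condition follows from $\E|F|^n\le\|F\|_4^2\|F\|_{2n-4}^{n-2}$.
\item[(F6)] \emph{Bernstein chaining.} Let $\mathcal F$ be a finite class with
 $|F|\le C$ and $\|F\|_2\le\sigma$. For $u\ge1$, with probability at least
 $1-Ce^{-u}$,
 \[
 \max_{\mathcal F}|(P_M-P)F|\le
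 C\Big(\frac{\gamma(\mathcal F,L_2)+\sigma\sqrt u}{\sqrt M}
 +\frac{\log|\mathcal F|+u}{M}\Big).
 \]
 This is \cite[Thm.~3.5]{D}, with the $\gamma_2$ functional bounded by the
 Gaussian width and the $\gamma_1$ functional by $C\log|\mathcal F|$.
\end{itemize}

The lower bounds use two further results about a finite class
$\mathcal F\subset L_2$.
\begin{itemize}
\item[(F7)] \emph{Hoffmann-J\o rgensen's inequality.} If
 $\max_{\mathcal F}|(P_M-P)F|\le s$ with probability at least $0.99$, then
 \[
 \E\max_{\mathcal F}|(P_M-P)F|\le C\Big(s+\frac1M\E\max_{i,F}|F(a_i,w_i)|\Big).
 \]
 This is \cite[Prop.~6.8]{LT}, applied to the difference of two independent
 samples.
\item[(F8)] \emph{Decomposition} (\cite{BM}, \cite[Thm.~6.8.3]{T}). If
 $\E\max_{\mathcal F}|(P_M-P)F|\le s$, then we can write
 $F-PF=F^{(1)}+F^{(2)}$ with
 \[
 \gamma\big(\{F^{(1)}:F\in\mathcal F\},L_2\big)\le Cs\sqrt M,\qquad
 \E\max_{\mathcal F}P_M|F^{(2)}|\le Cs .
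 \]
 In particular, $\|F^{(2)}\|_1\le Cs$ for every $F$.
\end{itemize}

The next lemma finds a vector that shifts many measurements by a prescribed
amount. It does not need convexity.

\begin{lemma}\label{lem:align}
Let $0\in V$, $\rad V\le r$ and $0<b<\gamma(V)/\sqrt k$. There is a function $v$
of $a_1,\dots,a_k$, with finitely many values in $V$, such that
$\E\frac1k\sum_{i\le k}(\ip{a_i}v-b)^2\le2r^2$. If $b\ge6r$, then with
probability at least $1/2$, at least $k/2$ of the numbers $\ip{a_i}v$ lie in
$(b/2,3b/2)$.
\end{lemma}
\begin{proof}
Starting from $\{0\}$, add points of $V$ one at a time. Each raises the width by
at most $r$, so some finite $V'\subset V$ has $|\gamma(V')-b\sqrt k|\le r$. Let
$\bar a=\frac1k\sum a_i$, and let $v$ maximize $\ip{\bar a}v$ over $V'$. The
maximum has mean within $r/\sqrt k$ of $b$, and variance at most $r^2/k$. Since
$a_i-\bar a$ is independent of $\bar a$, the variable $\ip{a_i-\bar a}v$ is
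conditionally centered, with variance at most $(1-1/k)r^2$. Adding the three
contributions proves the first claim. Markov's inequality gives the second.
\end{proof}

Call $M$ \emph{adequate} if, for each finite subset of $\sS$, the embedding
succeeds on that subset with probability at least $0.99$. Success requires each
$\widehat g(x,y)$ to lie in an interval, so it is preserved by averaging.
Stacking $n$ independent embeddings therefore multiplies the failure probability
by at most $n$. Thus, to prove the converses, it suffices to show that every
adequate $M$ above a large constant satisfies $M\ge c\Mc$, or satisfies
$M\ge c\Md$ when $\eps M\ge1$.

\begin{lemma}\label{lem:entropy}
For every $r\in(0,1]$ there is a constant $C_r$, depending on $r$ and $h$, with
the following property. If $M\ge C_r$ is adequate and $\delta+\eps\le1/C_r$,
then $E_r(\sS)\le C_r(\delta+\eps)^2M$.
\end{lemma}
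\begin{proof}
In this proof constants may depend on $r$. Take an $r$-separated
$T\subset\sS$ with $|T|\ge2$, and fix $y\in T$. For each $z\in T-y$ there is at
most one other $z'\in T-y$ with $|z+z'|\le r/2$, and there is none if $z=0$.
Deleting one member of each such pair leaves a set $Z$ with $|Z|\ge(|T|+1)/2$.

Put $\chi_z(a)=\chi(\ip az)$. Apply (F7) to the functions $\phi_{y+z,y}$, and
average over the dithers by Jensen's inequality. This gives
$\E\max_Z|(P_M-P)\chi_z|\le s:=C(\delta+\eps+1/M)$.

We claim that $F=\chi_z-\chi_{z'}-\mu$ has $\|F\|_1\ge c$ for distinct
$z,z'\in Z$, where $\mu=P(\chi_z-\chi_{z'})$. By \eqref{eq:chi}, $F$ is an
absolutely convergent trigonometric series on a plane containing $z$ and $z'$.
Suppose $|z'|\le|z|$, and let $k_0$ be the first index with $c_{k_0}>0$. Put
$v=k_0z'$ if $z'\ne0$, and $v=k_0z$ otherwise. The other frequencies of $F$ are
among $0$, $kz$ and $kz'$ with $|k|\ge k_0$, and they are more than $r/2$ from
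$v$. Fix a Schwartz function $\varphi$ on the plane whose Fourier transform
equals $1$ at $0$ and vanishes outside the ball of radius $r/2$. Then
\[
 c_{k_0}/2=\Big|\int F(a)\varphi(a)e^{-2\pi i\ip av}\,da\Big|
 \le C\int_{|a|\le R}|F|+C\int_{|a|>R}|\varphi| .
\]
Choose $R$ so that the last term is at most $c_{k_0}/4$. The Gaussian density is
bounded below on $|a|\le R$, so the claim follows.

Since $s$ is small, the functions $\chi_z^{(1)}$ from (F8) are at mutual $L_2$
distances at least $c-Cs\ge c/2$. By (F1),
$\log|Z|\le Cs^2M\le C(\delta+\eps)^2M+C/M$. The last term can be absorbed
because $|Z|\ge2$. Finally, $|T|\le|Z|^2$.
\end{proof}

\section{Proof of Theorem~\ref{thm:c}(a)}\label{app:ca}
We first prove a bound with a single resolution parameter.

\begin{proposition}\label{prop:core}
Let $h$ be continuous and piecewise smooth. Let $t=2^{-m}$ with an integer
$m\ge0$, and let $U_t=\{z/\max(|z|,t):z\in\sS-\sS,\ |z|\le1\}$. Suppose that
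$1+\gamma(U_t)^2+E_1(\sS)\le K\le M$. With probability at least $1-Ce^{-K}$,
\[
 |\widehat g(x,y)-g(d)|\le C\sqrt{K/M}\,\max(\bar d,t)^2
 \qquad\text{for all }x,y\in\sS .
\]
\end{proposition}
\begin{proof}
\emph{Parametrization.} Put $\eta=\sqrt{K/M}$ and $r_j=2^{-j}$. For
$0\le j\le m$, let $Z_j$ be a maximal $r_j$-separated subset of $\sS$. We have
$(\sS(z,r_j)-z)/r_j\subset[0,1]U_t$ for $z\in\sS$. By (F1), each $\sS(z,r_j)$
contains at most $e^{CK}$ points of $Z_{j+1}$. Hence $\log|Z_j|\le CK(j+1)$.

Let $U=[0,1]U_t+[0,1]U_t$ and $\Theta=U\times U$, so that $\rad\Theta\le3$ and
$\gamma(\Theta)\le4\sqrt K$. A \emph{base} is a triple $\beta=(j,z,z')$ with
$z,z'\in Z_j$, where $z=z'$ unless $j=0$. For $\theta=(u,v)\in\Theta$ define
\[
 \Phi_{\beta,\theta}=r_j^{-2}
 \big|h(\xi_z+r_j\ip au)-h(\xi_{z'}+r_j\ip av)\big|^2 .
\]
Every $\phi_{x,y}$ equals $r_j^2\Phi_{\beta,\theta}$ for some $\beta,\theta$
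with $r_j\le2\max(\bar d,t)$. If $d>1$, take $j=0$ and $z,z'$ nearest to $x,y$.
If $d\le1$, take the largest $j\le m$ with $d\le r_j$, and $z=z'$ nearest to
$y$. It remains to show that $|(P_M-P)\Phi_{\beta,\theta}|\le C\eta$ uniformly.

Write $|a\cdot\theta|=|\ip au|+|\ip av|$. Since $h$ is bounded and Lipschitz,
$\|\Phi_{\beta,\theta}\|_{\psi_1}\le C$ and
\begin{equation}\label{eq:theta}
 |\Phi_{\beta,\theta}-\Phi_{\beta,\theta'}|\le
 C(1+|a\cdot\theta|+|a\cdot\theta'|)\,|a\cdot(\theta-\theta')| .
\end{equation}
The right side has $\psi_1$ norm at most $C|\theta-\theta'|$.

We coarsen a base to level $l$ as follows. If $j\le l$, set $\beta[l]=\beta$.
Otherwise set $\beta[l]=(l,\tilde z,\tilde z)$, where $\tilde z\in Z_l$ is
nearest to $z$. In the second case let $e=(z-\tilde z)/r_l\in U$ and
$R=|\ip ae|+|a\cdot\theta|$. The difference quotients in $\Phi_{\beta,\theta}$
and $\Phi_{\beta[l],\theta}$ each equal $\ip a{u-v}$ times an average of $h'$
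over an interval within $r_lR$ of $\xi_{\tilde z}$. Therefore
\begin{equation}\label{eq:base}
 |\Phi_{\beta,\theta}-\Phi_{\beta[l],\theta}|\le
 CR^2\min\big\{1,\ r_lR+\mathbf 1\{D_{\tilde z}\le r_lR\}\big\}.
\end{equation}
As $D_{\tilde z}$ is independent of $R$, the right side has $L_4$ norm at most
$Cr_l^{1/4}$.

\emph{Removing the finest bases.} Let $\ell=\lceil4\log_2(2/\eta)\rceil$. We show
that replacing $\beta$ by $\beta[\ell]$ changes $P\Phi$ and $P_M\Phi$ by at most
$C\eta$. We may assume $\ell<m$. For $P$ the claim follows from the $L_4$ bound.

For $P_M$, let $k=\lfloor K\rfloor$ and apply (F4) to $U$ and to each of the
$\binom Mk\le e^{CK\ell}$ sets of $k$ rows. With probability at least
$1-e^{-K}$, for all $e,u,v\in U$, the $k$ largest values of $R^2$ among the rows
sum to at most $CK\ell$. The remaining rows then have $R^2\le C\ell$ and
$r_\ell R\le C\eta^2$. By Chernoff's bound, with probability at least
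$1-e^{-K}$, each $\tilde z\in Z_\ell$ has at most $CK\ell$ rows with
$D_{\tilde z}\le C\eta^2$. Summing \eqref{eq:base} over the rows gives at most
\[
 CK\ell+C\ell(\eta^2M+K\ell)\le C\ell^2\eta^2M\le C\eta M .
\]

\emph{Removing the finest directions.} Take $\pi_n$ from (F3), so that
\begin{equation}\label{eq:mm}
 \sum_{n\ge0}2^{n/2}|\theta-\pi_n\theta|\le C .
\end{equation}
Let $n_1$ be the least integer with $2^{n_1}\ge\max(\ell,\eta^{-2})$. Then
$M\le K2^{n_1}\le CM$. Write $A\theta=(Au,Av)$. By (F4) and a union bound, with
probability at least $1-Ce^{-K}$ we have $\sup_\Theta|A\theta|\le C\sqrt M$ and
\[
 |A(\pi_n\theta-\pi_{n-1}\theta)|\le C\sqrt{K2^n}\,|\pi_n\theta-\pi_{n-1}\theta|
 \qquad(n>n_1,\ \theta\in\Theta).
\]
By \eqref{eq:mm}, $|A(\theta-\pi_{n_1}\theta)|\le C\sqrt K$ and
$|\theta-\pi_{n_1}\theta|\le C\eta$. By \eqref{eq:theta} and Cauchy--Schwarz,
replacing $\theta$ by $\pi_{n_1}\theta$ changes $P_M\Phi$ and $P\Phi$ by at most
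$C\eta$.

\emph{Joint chaining.} Put $q_n=\Phi_{\beta[\min(2^n,\ell)],\pi_n\theta}$ for
$0\le n\le n_1$. We must bound $(P_M-P)q_{n_1}$. Split $q_n-q_{n-1}$ into a
change of $\theta$ and a change of base. Each part ranges over at most
$e^{CK2^n}$ functions. The first has $\psi_1$ norm at most
$C|\pi_n\theta-\pi_{n-1}\theta|$. The second vanishes unless $2^n<2\ell$. Its
$\psi_1$ norm is at most $C$, and its $L_4$ norm is at most $C2^{-2^n/8}$ by
\eqref{eq:base}.

Apply (F5) with $u=CK2^n$ and take a union bound. With probability at least
$1-Ce^{-K}$, uniformly in $\beta$ and $\theta$, we have $|(P_M-P)q_0|\le C\eta$
and
\[
 |(P_M-P)(q_n-q_{n-1})|\le
 C\eta2^{n/2}\big(|\pi_n\theta-\pi_{n-1}\theta|+2^{-2^n/8}\big)
 +C\eta^22^n\mathbf 1\{2^n<2\ell\}.
\]
The sum over $n\le n_1$ is at most $C\eta+C\eta^2\ell\le C\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:c}(a)]
Put $\eta(t)=\tau(t)/t=\delta+\eps/t$. Then $\gamma(U_t)\le\eta(t)W$ and
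$E_1(\sS)\le\eta(t)^2\Mc$. If some pair has $\bar d\ge t$, then also
$\eta(t)^2\Mc\ge c$. Indeed, $W\ge c/\eta(d)$ if $d\le1$, and
$E_1(\sS)\ge\log2$ if $d>1$.

Let $c_1$ be a small constant, and let $\kappa$ be much smaller. Suppose that
$M\ge C\kappa^{-2}\Mc$, and first let $\eps>0$. To each pair with
$\bar d>c_1\eps$, assign the largest dyadic $t\le\min(\bar d,d_0)$, where
$d_0=\eps/(\delta+\eps)$. Then $\eta(t)\le4\eta(\bar d)\le1/\kappa$, so
Prop.~\ref{prop:core} applies with $K_t=\kappa^2\eta(t)^2M$. It gives
\[
 \big|\sqrt{\widehat g}-\sqrt g\big|\le|\widehat g-g|/\sqrt g
 \le C\kappa\eta(t)\bar d\le C\kappa\tau(\bar d),
\]
which implies \eqref{eq:sc}. For $t\le d_0$ we have
$\eta(t/2)\ge\frac32\eta(t)$, so the numbers $K_t$ that occur grow
geometrically. Each is at least $cM/\min\{\Mc,(\delta+\eps)^{-2}\}$. The failure
probabilities therefore sum to the claimed bound.

The chords of length at most $c_1\eps$ form a set of width at most $2\eps W$ and
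radius $r\le\min(c_1\eps,C\eps W)$. Apply (F4) with $u=c_1^2\eps^2M/r^2$, which
is at least $cM\max(1,1/\Mc)$. All these chords then satisfy
$|Az|\le Cc_1\eps\sqrt M$. As $h$ is Lipschitz, both $\sqrt{\widehat g}$ and
$\sqrt g$ are at most $Cc_1\eps\le\eps$ on the corresponding pairs.

If $\eps=0$, use Prop.~\ref{prop:core} with $K=\kappa^2\delta^2M$. By Fatou's
lemma, with probability at least $1-Ce^{-K}$ its conclusion holds for
arbitrarily small $t$. This proves \eqref{eq:sc}.
\end{proof}

\section{Proof of Theorem~\ref{thm:c}(b)}\label{app:cb}
\begin{proof}
Let $M$ be adequate and larger than a large constant, and keep
$\eta(t)=\tau(t)/t$. Since $\chi''$ is bounded, continuous and positive at $0$,
we can fix $r_0\le1$ such that
\begin{equation}\label{eq:r0}
 |\chi(l)-\chi(l')|\ge c|l^2-l'^2|\quad(|l|,|l'|\le r_0),\qquad
 \E\chi'(d|\nu|)/d\ge c\quad(0<d\le r_0).
\end{equation}

\emph{Step 1: directions.} We show that there is a constant $\eta_0$ such that,
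for $0<\eta\le\eta_0$,
\begin{equation}\label{eq:dir}
 \gamma\big(\{z/|z|:z\text{ a chord},\ |z|\le r_0,\ \eta(|z|)\le\eta\}\big)
 \le C\eta\sqrt M .
\end{equation}
Take a finite, nonempty, symmetric family of such chords. Let $U$ be its set of
directions and $\omega=\gamma(U)$. Assume for now that $\omega\le\kappa\sqrt M$,
with a small constant $\kappa$. Put $F_z(a)=\chi(\ip az)/|z|^2$ and $F_0=0$.

Success gives $|(P_M-P)\phi_{x,y}|/d^2\le C\eta$ for the corresponding pairs.
Also $\phi_{x,y}/d^2\le C\max_U\ip au^2$. By (F7), followed by averaging over
the dithers,
\begin{equation}\label{eq:s}
 \E\max_z|(P_M-P)F_z|\le s:=C\Big(\eta+\frac{\omega^2+\log M}M\Big).
\end{equation}
We may take $s$ to be below any fixed constant. We will prove that
$\omega\le Cs\sqrt M$.

Let $z,z'$ have directions $u,u'$, and put $\rho(u,u')=\min|u\pm u'|$. We claim
that, for every constant $\mu$,
\begin{equation}\label{eq:sep}
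 \|F_z-F_{z'}-\mu\|_1\ge c\rho(u,u'),\qquad \|F_{z'}-\mu\|_1\ge c .
\end{equation}
Changing the sign of $z'$ if needed, write $u'=u\cos\alpha+e\sin\alpha$ with
$e\perp u$ and $0\le\alpha\le\pi/2$. Take an orthogonal map that fixes $u$ and
sends $e$ to a vector orthogonal to both $u$ and $e$. Let $z''$ and $u''$ be the
images of $z'$ and $u'$. By rotation invariance,
$2\|F_z-F_{z'}-\mu\|_1\ge\|F_{z'}-F_{z''}\|_1$. When the projection of $a$ onto
the span of $u',u''$ has norm at most $1$, \eqref{eq:r0} gives
\[
 |F_{z'}-F_{z''}|\ge c\,|\ip a{u'-u''}\ip a{u'+u''}| .
\]
These two vectors are orthogonal, with norms $\sqrt2\sin\alpha$ and at least
$\sqrt2$. This proves the first bound in \eqref{eq:sep}. The second follows in
the same way, by rotating $u'$ through a right angle.

Let $r=C_1s$ with $C_1$ large. Let $U'$ be a maximal subset of $U$ whose
$\rho$-distances exceed $r$, and choose one chord for each of its members. Apply
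(F8) to these functions $F_z$ together with $F_0$. By \eqref{eq:sep},
\[
 \|F_z^{(1)}-F_{z'}^{(1)}\|_2\ge c\rho(u,u'),\qquad
 \|F_z^{(1)}-F_0^{(1)}\|_2\ge c .
\]
The second inequality gives $s\sqrt M\ge c$. The process $|\ip au|$ has
subgaussian increments in $\rho$, so the first inequality and (F3) give
\begin{equation}\label{eq:coarse}
 \gamma(U'\cup-U')\le1+Cs\sqrt M\le Cs\sqrt M .
\end{equation}

Now fix $u_0\in U'\cup-U'$. Let $V$ be the projection of
$\{u\in U:|u-u_0|\le r\}$ onto $u_0^\perp$. Suppose that $\gamma(V)>b\sqrt M$,
where $b=C_2s$. Put $\nu_i=\ip{a_i}{u_0}$. The vectors
$\operatorname{sign}(\nu_i)(a_i-\nu_iu_0)$ are standard Gaussian in $u_0^\perp$
and are independent of $(\nu_i)$. Apply Lemma~\ref{lem:align} to them. We obtain
a random chord $z=du$, independent of $(\nu_i)$, with
\[
 \operatorname{sign}(\nu_i)\ip{a_i}u=|\nu_i|+b+e_i,\qquad
 \E\frac1M\sum_ie_i^2\le Cr^2 .
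\]
Here we used $1-\ip u{u_0}\le r^2/2$. By independence,
$\E[\chi(d|\nu_i|)/d^2]=\E[PF_z]$. Taylor's formula, the bound
$|\chi''|\le C$ and \eqref{eq:r0} now give
\[
 \E(P_M-P)F_z\ge cb-Cr-C(b^2+r^2).
\]
For large $C_2$ and small $s$ this exceeds $s$, contrary to \eqref{eq:s}. So the
part of $U$ within $r$ of $u_0$ has width at most $\gamma(V)+r\le Cs\sqrt M$.

By (F1) and \eqref{eq:coarse}, $r\sqrt{\log(2|U'|)}\le Cs\sqrt M$. Thus (F2)
gives $\omega\le Cs\sqrt M$, and hence
\[
 \omega\le C\eta\sqrt M+C\kappa\omega+C(\log M)/\sqrt M .
\]
Since $\omega\ge\sqrt{2/\pi}$, the last two terms can be absorbed. We have shown
that $\omega\le\kappa\sqrt M$ implies $\omega\le C_3\eta\sqrt M$.

Choose $\eta_0\le\kappa/(2C_3)$ and assume $M\ge4/\kappa^2$. Adding a pair
$\pm z$ to the family raises $\omega$ by at most $1$, and
$C_3\eta\sqrt M+1\le\kappa\sqrt M$. By induction on the size of the family, the
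assumption $\omega\le\kappa\sqrt M$ always holds. This proves \eqref{eq:dir}.

\emph{Step 2: very short chords.} Take $\delta\le\eta_0/2$. A chord with
$\eta(|z|)>\eta_0$ then has length less than $r=2\eps/\eta_0$. Suppose
$\eps>0$, and let $V=\{z\in\sS-\sS:|z|\le r\}$. We claim that
$\gamma(V)\le C\eps\sqrt M$.

Otherwise apply Lemma~\ref{lem:align} with $k=M$ and $b=Kr$, where $K$ is a
large constant and $\eps$ is so small that $2b\le r_0$. With probability at
least $1/2$, we obtain a pair, determined by $A$, for which half of the numbers
$\ip{a_i}{x-y}$ lie in $(b/2,3b/2)$. Given $A$, the corresponding values of
$\phi_{x,y}$ are independent and at most $Cb^2$, with means at least $cb^2$. By
Chebyshev's inequality, $\widehat g(x,y)\ge cK^2r^2$ with total probability at
least $1/4$. Success requires $\widehat g(x,y)\le Cr^2$, which is a
contradiction for large $K$.

\emph{Step 3: all chords.} Group the chords of length at most $r_0$ by the
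conditions $2^{-i-1}\eta_0<\eta(|z|)\le2^{-i}\eta_0$, $i\ge0$, with one more
group for $\eta(|z|)>\eta_0$. By Steps 1 and 2, the vectors $z/\tau(|z|)$ in
each group have width at most $C\sqrt M$. The radius of a nonempty $i$th group
is of order $2^i$ and is at most $C$ times its width. The radii therefore sum to
at most $C\sqrt M$. By (F2), the union of the groups has width at most
$C\sqrt M$.

In particular, the unnormalized chords of length at most $r_0$ have width at
most $C(\delta+\eps)\sqrt M$. A chord with length in $(r_0,1]$ is the sum of at
most two of these and a difference, of length at most $3$, of points in a
maximal $r_0$-separated set. By Lemma~\ref{lem:entropy}, such chords also have
width at most $C(\delta+\eps)\sqrt M$. They satisfy
$\tau(|z|)\ge r_0(\delta+\eps)$, so $W\le C\sqrt M$. Finally,
Lemma~\ref{lem:entropy} bounds $E_1(\sS)$, and we conclude that $\Mc\le CM$.
\end{proof}

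\section{Proof of Theorem~\ref{thm:d}(a)}\label{app:da}
\begin{lemma}\label{lem:cross}
Let $z\in\R^N$, $0\in V$, $1\le k\le M$, and
$\Lambda=\rad V+\gamma(V)/\sqrt k$. With probability at least
$1-2(C_0\Lambda M/k)^k$,
\[
 P_M|h(\xi_{z+v})-h(\xi_z)|\le Ck/M\qquad\text{for all }v\in V .
\]
\end{lemma}
\begin{proof}
For a set $I$ of at least $k$ rows, (F4) gives
$\|\sup_V|A_Iv|\|_{L_k}\le C\Lambda\sqrt{|I|}$. By Markov's inequality,
$\sup_VP_M|\ip av|\le k/M$ except with probability $(C\Lambda M/k)^k$.

Next let $|I|=k$. Suppose that some $v$ has $D_z\le|\ip av|$ on all rows in $I$.
The values of $D_z$ on these rows then form a vector of norm at most
$\sup_V|A_Iv|$. This vector is independent of $A$ and has density at most $C^k$.
A ball of radius $R$ in $\R^k$ has volume at most $(CR/\sqrt k)^k$, so the
probability is at most $(C\Lambda)^k$. Sum over the at most $(eM/k)^k$ sets $I$,
and apply \eqref{eq:cross}.
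\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:d}(a)]
Fix a small constant $\kappa$. Only the constants written $C_\kappa$ depend on
it. Let $M\ge C_\kappa\Md$, $r=\kappa^2\eps$ and
$k=\lceil\kappa\eps M\rceil$, so that $k_*\le k\le2\kappa\eps M$.

\emph{Entropy bounds.} On any $r/2$-separated set $T\subset\sS$ we have
$\rho_0\le C_\kappa\rho_\eps$. By (F1), for every $x\in\sS$,
\begin{equation}\label{eq:loc}
 \gamma(T\cap\sS(x,d_0),\rho_0)\le C_\kappa\eps\sqrt{M_1},\qquad
 \log|T\cap\sS(x,d_0)|\le C_\kappa\eps M_1 .
\end{equation}
Since $d_0\ge\eps$, we can cover by balls of radius $\eps$ and use the
definition of $k_*$ to obtain
\begin{equation}\label{eq:count}
 \log|\{x\in T:\Lambda_k(x)>e^{-j}r\}|\le C_\kappa j\eps\Md\le jk/2
 \qquad(j\ge1).
\end{equation}

\emph{Rounding to a net.} Let $Z$ be a maximal $r$-separated subset of $\sS$.
Apply Lemma~\ref{lem:cross} to each $z\in Z$ with $V=\sS(z,r)-z$. By (F1),
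$\gamma(V)\le C\eps^{3/2}\sqrt{M_1}\le r\sqrt k$. Thus
$\Lambda\le\min(2r,\Lambda_k(z))$.

If $\Lambda>0$, let $j\ge1$ be the least integer with $\Lambda>e^{-j}r$. Then
$C_0\Lambda M/k\le2eC_0\kappa e^{-j}\le e^{-j}$. By \eqref{eq:count}, the
failure probabilities sum to at most $2\sum_je^{-jk/2}\le Ce^{-k/2}$. Outside
this event, replacing $x,y$ by nearest points of $Z$ changes $\widehat g$ and
$g$ by at most $C\kappa\eps$. It remains to prove that
$|\widehat g-g|\le C\kappa\tau(\bar d)$ on $Z$.

\emph{Balls of the net.} Put
\[
 G(t)=\sup_{x\in\sS}\gamma(Z\cap\sS(x,t),\rho_0),\qquad
 H(t)=\sup_{x\in\sS}\log|Z\cap\sS(x,t)| .
\]
Let $n_t$ be the largest size of a $t/2$-separated subset of $\sS_t$. It is
either $0$ or at least $2$. For $d_0<t\le1$, the set
$\sS(x,t)\setminus\sS(x,t/2)$ lies in $\sS_t$. Hence $\sS(x,t)$ is covered by
$1+n_t$ balls of radius $t/2$ with centers in $\sS$. By (F2) and the definition
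of $M_2$,
\[
 G(t)\le G(t/2)+C\tau(t)\sqrt{M_2},\qquad H(t)\le H(t/2)+C\tau(t)M_2 .
\]
In this range $\tau(t)\asymp(\delta+\eps)t$, so the increments are geometric.
Together with \eqref{eq:loc}, this gives
\begin{equation}\label{eq:GH}
 G(t)\le C_\kappa\tau(t)\sqrt{\Md},\qquad H(t)\le C_\kappa\tau(t)\Md
 \qquad(t\le1).
\end{equation}

\emph{Pairs in the net.} Fix a dyadic $t\in(r,1]$ with $\sS_t\ne\emptyset$, and
put $v_t=(t+\eps)/\tau(t)^2$. Then
\begin{equation}\label{eq:nt}
 \log2\le\log n_t\le C_\kappa\Md/v_t .
\end{equation}
For $t\ge\eps$ this follows from the definition of $M_2$. For $t<\eps$ it
follows from \eqref{eq:count} with $j=1$, because $\Lambda_k>t/2$ on $\sS_t$.

Cover $\sS_t$ by $n_t$ balls of radius $t/2$ with centers in $\sS$. For each
ordered pair of balls, consider the functions $\phi_{x,y}$ with $x,y\in Z$ in
the respective balls and $t/2<\bar d\le t$. They satisfy
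\[
 \|\phi_{x,y}\|_2^2\le Ct,\qquad
 \|\phi_{x,y}-\phi_{x',y'}\|_2^2\le C(|x-x'|+|y-y'|).
\]
The class therefore has width at most $CG(t)$ and size at most $e^{2H(t)}$.
Apply (F6) with $u=\kappa^2M/v_t$. By \eqref{eq:GH}, the deviation is at most
$C\kappa\tau(t)$, as required. By \eqref{eq:nt}, the failure probability at this
scale is at most $Cn_t^2e^{-u}\le Ce^{-u/2}$.

At most $C_\kappa$ of the scales lie below $\eps$. On $[\eps,d_0]$ we have
$1/v_t\asymp\eps^2/t$, and on $[d_0,1]$ we have
$1/v_t\asymp(\delta+\eps)^2t$. So the remaining exponents are comparable to
terms of two geometric sequences. Finally, $1/\eps$ and each $v_t$ are at most
$C_\kappa\min\{\Md,\eps^{-1}(\delta+\eps)^{-1}\}$. Summing the failure
probabilities completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm:d}(b)}\label{app:db}
\begin{proof}
Let $M\ge1/\eps$ be adequate. Fix a jump of $h$, at $\zeta$ and of norm
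$\Delta$. Choose a small $r_0$ such that $g(r_0)\le\Delta^2/8$ and the following
holds for all $p,p'\ne\zeta$ within $10r_0$ of $\zeta$. The quantity
$|h(p)-h(p')|^2$ is at least $3\Delta^2/4$ if $p,p'$ are on opposite sides of
$\zeta$, and at most $\Delta^2/4$ otherwise. Positions are understood modulo
$1$.

We make two observations. First, the joint density of $(\xi_x,\xi_{x'})$ modulo
$1$ is at most
\begin{equation}\label{eq:dens}
 1+1/|x-x'| ,
\end{equation}
because the periodization of a unimodal density is at most $1$ plus its maximum.

Second, take any finite class of functions $\phi_{x,y}$ with $d\le t\le r_0$. By
(F7), we can apply (F8) to it with $s=C\tau(t)$. The means of its members differ
by at most $\Delta^2/8$. By Markov's inequality, the second parts of two members
differ by more than $\Delta^2/8$ with probability at most $C\tau(t)$. So there
is a constant $C_1$ such that
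\begin{equation}\label{eq:transfer}
 \PP(|\phi-\phi'|\ge\Delta^2/2)\ge\alpha\ge C_1\tau(t)
 \quad\Longrightarrow\quad
 \|\phi^{(1)}-\phi'^{(1)}\|_2\ge c\sqrt\alpha .
\end{equation}

\emph{Step 1: separated subsets of a ball.} Let $z\in\sS$ and $t\le r_0$, and
let $T\subset\sS(z,t)$ be $4C_1\tau(t)$-separated. We claim that
\begin{equation}\label{eq:L1}
 \gamma(T,\rho_0)\le C\tau(t)\sqrt M .
\end{equation}
Take distinct $x,x'\in T$. With probability at least $1/2$, both
$|\ip a{x-z}|$ and $|\ip a{x'-z}|$ are at most $5t$, and
$|\ip a{x-x'}|\ge|x-x'|/2$. Given such an $a$, the dither places $\zeta$ between
$\xi_x$ and $\xi_{x'}$ with probability at least $|x-x'|/2$. In that case
$|\phi_{x,z}-\phi_{x',z}|\ge\Delta^2/2$ almost surely. Now
\eqref{eq:transfer}, (F8) and (F1) give \eqref{eq:L1}.

\emph{Step 2: balls of radius of order $\eps$.} For each fixed $K\ge1$,
sufficiently small $\eps$ and $z\in\sS$, we claim that
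\begin{equation}\label{eq:L2}
 \gamma(\sS(z,K\eps))\le C_K\eps^{3/2}\sqrt M,\qquad
 E_{\eps/2}(\sS(z,K\eps))\le C_K\eps M .
\end{equation}
Let $b=K'\eps$ with $K'$ much larger than $K$, and let $k=\lceil bM/4\rceil$.
With probability at least $1/2$, at least $k$ rows have
$\xi_z\in(\zeta-b/2,\zeta)$. The set of these rows is independent of $A$.

Suppose that the width exceeds $b\sqrt k$. Apply Lemma~\ref{lem:align} to the
first $k$ of these rows and to $V=\sS(z,K\eps)-z$. With probability at least
$1/4$ overall, the resulting $v$ moves at least $k/2$ of them across $\zeta$.
Then $\widehat g(z+v,z)\ge cK'\eps$, whereas success requires
$\widehat g(z+v,z)\le CK\eps$. This contradiction proves the first bound. The
second follows from (F1).

\emph{Step 3: the term $M_1$.} Put $t=\min(d_0,r_0)$, so that
$\tau(t)\le2\eps$. Let $T$ be a maximal $8C_1\eps$-separated subset of
$\sS(z,t)$. Since $\rho_\eps\le\min(\sqrt d,d/\sqrt\eps)$, (F1) and (F2) give
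\[
 \gamma(\sS(z,t),\rho_\eps)\le\gamma(T,\rho_0)
 +\eps^{-1/2}\max_{x\in T}\gamma(\sS(x,8C_1\eps))+C\sqrt{\eps\log|T|} .
\]
Each term is at most $C\eps\sqrt M$, by \eqref{eq:L1}, \eqref{eq:L2} and (F1).
If $d_0>r_0$, then $\delta+\eps\le C\eps$. In that case cover $\sS(z,d_0)$ by
balls of radius $r_0$. By (F2) and Lemma~\ref{lem:entropy}, this adds at most
$C\sqrt{E_{r_0}(\sS)}\le C\eps\sqrt M$. Hence $M_1\le CM$.

\emph{Step 4: the term $M_2$ for $t\ge C_2\eps$.} Let $K$ be a large constant,
and let $C_2$ be much larger. For $t>r_0/K$, Lemma~\ref{lem:entropy} gives
$tE_{t/2}(\sS_t)/\tau(t)^2\le CM$. So suppose that $C_2\eps\le t\le r_0/K$.

Take a $Kt$-separated $T\subset\sS_t$, and choose a partner for each of its
points. Let $(x,y)$ and $(x',y')$ be two of these pairs. With probability at
least $t/8$, both $|\ip a{x-y}|$ and $|\ip a{x'-y'}|$ are at most $5t$, and
$\zeta$ lies between $\xi_x$ and $\xi_y$. On this event
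$\phi_{x,y}\ge3\Delta^2/4$ and $D_x\le5t$. Moreover,
$\phi_{x',y'}\le Ct^2\le\Delta^2/4$ unless $D_{x'}\le5t$. By \eqref{eq:dens},
\[
 \PP(D_x\le5t,\ D_{x'}\le5t)\le Ct/K\le t/16 .
\]
For small $\delta$ and large $C_2$ we have $t/16\ge C_1\tau(Kt)$. Thus
\eqref{eq:transfer} applies with $\alpha=t/16$, and (F8) and (F1) give
$tE_{Kt}(\sS_t)\le C\tau(t)^2M$. Also, \eqref{eq:L1} and (F1) give
$tE_{t/2}(\sS(z,Kt))\le C\tau(t)^2M$ for each $z\in\sS$. Adding the two bounds
gives $tE_{t/2}(\sS_t)\le C\tau(t)^2M$.

\emph{Step 5: small clusters.} Define $\Lambda'_k\ge\Lambda_k$ in the same way
as $\Lambda_k$, using balls of radius $C_2\eps$. Let $L$ be a large constant,
$k=\lceil L\eps M\rceil$ and $m=\lfloor M/k\rfloor$. For small $\eps$ we have
$1/(4L\eps)\le m\le1/(L\eps)$. We will show that
\begin{equation}\label{eq:L4}
 E_{\eps/2}\big(\{x\in\sS:\Lambda'_k(x)>e^{-j}\eps\}\big)\le Cj\eps M
 \qquad(j\ge1).
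\end{equation}
This implies $k_*\le C\eps M$, and so $M_3\le CM$. For $\eps\le t\le C_2\eps$ we
have $\sS_t\subset\{\Lambda'_k>\eps/e\}$, so it also completes the bound
$M_2\le CM$.

Put $s=e^{-j}\eps/20$. Let $T$ be an $L\eps$-separated set on which
$\Lambda'_k>20s$. For each $x\in T$ there is a finite set
$V_x\subset\sS(x,C_2\eps)-x$ with the following property. For any $k$ fixed
rows, with probability at least $8^{-k}$,
\begin{equation}\label{eq:push}
 \text{some $v\in V_x$ has $s<\ip{a_i}v\le r_0$ on at least $k/2$ of these rows.}
\end{equation}
If $\sS(x,C_2\eps)-x$ contains a vector with $|v|>s$, use that vector and the
bound $\PP(1<\nu<2)>1/8$. Otherwise its width exceeds $19s\sqrt k$, and
Lemma~\ref{lem:align} applies with $b=10s$.

Form $k$ disjoint blocks of $m$ rows. Let $Y$ count the pairs $(x,I)$ in which
$x\in T$, the set $I$ contains one row from each block, all rows of $I$ have
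$\xi_x\in(\zeta-s,\zeta)$, and \eqref{eq:push} holds for $x$ and $I$. By
independence, $\E Y\ge|T|(ms/8)^k$.

Let $N_x$ be the number of rows in one block with $\xi_x\in(\zeta-s,\zeta)$.
Then $\E N_x^2\le2ms$. For $x\ne x'$, \eqref{eq:dens} gives
$\E N_xN_{x'}\le m^2s^2+ms^2/(L\eps)\le5(ms)^2$. Dropping the condition
\eqref{eq:push}, we obtain
\[
 \E Y^2\le|T|(2ms)^k+|T|^2\big(5(ms)^2\big)^k .
\]
Suppose that $|T|\ge(ms)^{-k}$. Then $\PP(Y>0)\ge(\E Y)^2/\E Y^2\ge448^{-k}$.

Let $X$ be the maximum, over $x\in T$ and $v\in V_x$, of the number of rows with
$\phi_{x+v,x}\ge\Delta^2/2$. If $Y>0$, then $X\ge k/2$. The variable $X$ is the
largest size of a set of rows with a certain hereditary property. Such
configuration functions satisfy~\cite[Secs.~3.3 and~6.7]{BLM}
\[
 \operatorname{Var}X\le\E X,\qquad \PP(X\ge u)\le(e\E X/u)^u\quad(u>0).
\]
Adequacy gives $X\le C\eps M$ with probability at least $0.99$, where $C$ does
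not depend on $L$. The variance bound then gives $\E X\le C\eps M$. It follows
that $448^{-k}\le(C/L)^{k/2}$, which is false for large $L$.

Therefore $\log|T|\le k\log(1/(ms))\le k\log(80Le^j)\le Cj\eps M$. Combining
this with \eqref{eq:L2} for $K=L$ proves \eqref{eq:L4}, and hence
$\Md\le CM$.
\end{proof}

\section{Proof of Corollary~\ref{cor:zero}}\label{app:zero}
\begin{proof}
For sufficiency we may assume $M_*<\infty$. Taking $t=\bar d$ shows that the
infimum $d_*$ of $\bar d$ over distinct pairs is at least
$(\log2)/(\delta^2M_*)$. Apply Thm.~\ref{thm:d}(a) with ambiguities $\delta/2$
and $\eps'=c\delta d_*$. Here $c$ is so small that $\eps'\le\delta g(d_*)/2$ and
the corresponding $d_0$ is less than $d_*$. Then $M_1=0$, $M_2\le4M_*$ and
$M_3=1/\eps'\le CM_*$. Success with these ambiguities implies success with
$(\delta,0)$.

For necessity, suppose that the failure probability on every finite subset is
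below a small constant. By \eqref{eq:cross} and Markov's inequality, a pair with
$0<d\le1$ satisfies $\PP(\widehat g\ge g/2)\le CMd$. Hence $M\bar d\ge c$ for
all distinct pairs. After stacking a bounded number of copies, we may assume
that $M$ is adequate and that $M\bar d\ge K$ for all distinct pairs, with $K$ a
large constant.

Then $M$ is also adequate for the ambiguities $(\delta,1/M)$. By
App.~\ref{app:db},
\[
 t\,E_{t/2}(\sS_t)\le CM(\delta t+1/M)^2\qquad\text{whenever }\sS_t\ne\emptyset .
\]
If $\delta t<1/M$, this gives $Mt\le C$, which contradicts $Mt\ge K$. So
$\delta t\ge1/M$ at every such scale, and $M_*\le CM$.
\end{proof}

\end{document}
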